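# Complete asymptotics of the water-wave spectrum in a shallow canal with deep pools

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a three-dimensional canal of depth of order $h$ with a periodic family of deep pools, Nazarov and Taskinen proved that the Floquet eigenvalues satisfy $\Lambda_n^h=h\mu_n+O_n(h^2|\ln h|)$. We prove an expansion to all orders in $h$ and $h\ln h$. It is uniform in the Floquet parameter and remains valid at band crossings. We compute the terms of order $h^2\ln h$ and $h^2$, and show that the first of them never vanishes when $\mu_n>0$. We also prove an estimate that holds simultaneously for the first $c/h$ bands, and show that the canal can have arbitrarily many spectral gaps.

## 1. Setting and results

### The problem

We use the geometry of [NT]. Let $\omega=(-\frac12,\frac12)\times(-\ell,\ell)$. Let $H>0$ be smooth on $\mathbb R\times[-\ell,\ell]$ and 1-periodic in $y_1$.

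The pool is a bounded connected open set $\Theta\subset\{z<0\}$ with $\overline\Theta\subset\omega\times\mathbb R$. Its bed $\Sigma=\partial\Theta\cap\{z<0\}$ is smooth. Near $z=0$ the pool is the vertical cylinder over a smooth open set $\theta\Subset\omega$. Put
$$\Gamma=\partial\theta,\qquad D=\omega\setminus\overline\theta,\qquad \varpi^h=\Theta\cup\{(y,z):y\in\omega,\ -hH(y)<z<0\},$$
and let $D_h=\{y\in D,\ -hH<z<0\}$. The sides $y_2=\pm\ell$ are called the *walls*.

For $\eta\in[-\pi,\pi]$, let $H^1_\eta$ consist of the $H^1$ functions with $u|_{y_1=1/2}=e^{i\eta}u|_{y_1=-1/2}$. Write $(\cdot,\cdot)$ for the scalar product of $L^2(\omega)$, applied to traces at $z=0$. The Floquet eigenvalues $\Lambda_1^h(\eta)\le\Lambda_2^h(\eta)\le\cdots$ are $\Lambda_n^h=h\nu_n$, where the $\nu_n$ are the eigenvalues of
$$\mathfrak a_h(u,\phi):=h^{-1}\int_{\varpi^h}\nabla u\cdot\nabla\bar\phi=\nu\,(u,\phi),\qquad \phi\in H^1_\eta(\varpi^h).$$
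We choose eigenfunctions $\psi_n$ whose traces form an orthonormal basis of $L^2(\omega)$. The spectrum of the periodic canal is the union of the ranges of the functions $\Lambda_n^h$.

The limit operator $A=A(\eta)$ acts in $\mathcal H=\{v\in L^2(\omega):v|_\theta\text{ is constant}\}$. It is defined by the form $\mathfrak a(v)=\int_\omega H|\nabla v|^2$ on $\mathcal H\cap H^1_\eta(\omega)$.

Let $s$ be arc length on $\Gamma$, and let $\tau$ be the signed distance to $\Gamma$, positive in $\theta$. Put $Qv=H\partial_\tau v|_\Gamma$, with the derivative taken from $D$. Functions in the domain of $A$ belong to $H^2(D)$ and satisfy the Neumann condition on the walls. For them,
$$Av=-\operatorname{div}H\nabla v\ \text{ in }D,\qquad Av=|\theta|^{-1}\int_\Gamma Qv\ \text{ in }\theta. \tag{1.1}$$
Let $\mu_1(\eta)\le\mu_2(\eta)\le\cdots$ be the eigenvalues of $A$, which are continuous in $\eta$. Let $v_n$ be orthonormal eigenfunctions.

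### Previous results

The main theorem of Nazarov and Taskinen [NT] states that
$$|\Lambda_n^h(\eta)-h\mu_n(\eta)|\le c_nh^2(1+|\ln h|)\qquad(h\le h_n), \tag{1.2}$$
with unspecified $c_n$ and $h_n$. They use it to open a narrow gap when $H=1$ and the pools are small. I know of no improvement of (1.2) for this three-dimensional problem.

Related geometries have been studied. Nazarov treated a planar junction of rectangles [N1]. He also modelled waves over a bank by self-adjoint extensions, with estimates beyond the low frequencies [N2]. Arbitrarily many gaps are known for the planar version of the canal [CCNT] and for containers joined by small apertures [BRT]. Expansions in powers and logarithms for planar dumbbells appear in [BCM].

### New results

A *cluster* is a finite set $I$ of consecutive indices together with a compact set $\mathcal E\subset[-\pi,\pi]$ such that $\mu_i(\eta)\ne\mu_k(\eta)$ for $i\in I$, $k\notin I$ and $\eta\in\mathcal E$. Eigenvalues inside a cluster may cross. For each $n$, finitely many clusters containing $n$ cover $[-\pi,\pi]$. Put $M_0=\operatorname{diag}(\mu_i)_{i\in I}$.

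**Theorem A (complete expansion).** *For every cluster there are matrices $M_j(\eta,L)$, $j\ge1$, with the following properties. Each $M_j$ is a polynomial in $L$ of degree at most $j$, with coefficients bounded on $\mathcal E$. For every $N$, the numbers $\Lambda_i^h(\eta)$, $i\in I$, differ from the eigenvalues of*
$$\sum_{j=0}^Nh^{j+1}M_j(\eta,\ln h),$$
*ordered by real part, by $O(h^{N+2}|\ln h|^{N+1})$, uniformly on $\mathcal E$.*

To describe the first correction, let $r=(\tau^2+z^2)^{1/2}$. For $q\in C^\infty(\Gamma)$, let $V[q]$ be the harmonic function in $\Theta$ with zero Neumann data on $\Sigma$ such that
$$\partial_zV[q]=|\theta|^{-1}\!\int_\Gamma q\ \text{ on }\theta,\qquad \int_\theta V[q]=0,\qquad V[q]=\tfrac2\pi q\ln r-Tq+o(1)\ \text{ as }r\to0. \tag{1.3}$$
Section 3 shows that this defines a symmetric operator $T$ on $C^\infty(\Gamma)$. It depends only on the pool.

**Theorem B (first correction and optimality).** *For a cluster, put $q_i=Qv_i$ and define the Hermitian matrix*
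$$B_{ik}=\frac2\pi\int_\Gamma q_k\bar q_i\,\ln\frac{\pi e}{4hH}\,ds+\int_\Gamma (Tq_k)\,\bar q_i\,ds .$$
*The numbers $\Lambda_i^h(\eta)$, $i\in I$, differ from the ordered eigenvalues of $hM_0-h^2B$ by $O(h^3\ln^2h)$, uniformly on $\mathcal E$. In particular, if $\mu_n$ is simple,*
$$\Lambda_n^h=h\mu_n-h^2B_{nn}+O(h^3\ln^2h).$$
*Whenever $\mu_n(\eta)>0$, simple or not, the quotient $(h\mu_n-\Lambda_n^h)/(h^2|\ln h|)$ has a strictly positive limit as $h\to0$.*

Let $0=\sigma_0<\sigma_1\le\cdots$ be the sloshing eigenvalues of the isolated pool, that is, the eigenvalues of $\int_\Theta|\nabla u|^2$ relative to $\int_\theta|u|^2$.

**Theorem C (uniformity in the band number).** *Let $k\ge0$ and $0<\sigma<\sigma_{k+1}$. There are $C,h_0>0$ such that, for $h\le h_0$ and all $n,\eta$ with $h\mu_n(\eta)\le\sigma$,*
$$\Lambda_n^h(\eta)\le h\mu_n(\eta)\le(1+Ch|\ln h|)\,\Lambda^h_{n+k}(\eta).$$

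Comparison with a Dirichlet square in $D$ gives $\mu_n\le Cn$. The case $k=0$ therefore yields
$$0\le h\mu_n-\Lambda_n^h\le Cn\,h^2|\ln h|\qquad\text{for all }n\le c/h,$$
with constants independent of $n$ and $\eta$.

**Corollary D (many gaps).** *Given $\ell$, $H$ and $N$, there is a smooth simply connected $\theta$ such that, for every pool with free surface $\theta$ and all small $h$, the spectrum has at least $N$ gaps of length comparable to $h$.*

The proofs do not use (1.2). The leading ansatz and the leading boundary layer are those of [NT], and the higher terms are built by matched expansions [I, MNP]. Theorem C combines the classical complementary energy principle with a Rellich estimate of the kind used in [HT, BH]. The mechanism behind Corollary D is that of high-contrast media [HL].

Throughout, $L=\ln h$, and $\langle\phi\rangle(y)$ is the mean of $\phi(y,\cdot)$ over $(-hH(y),0)$.

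## 2. Proof of Theorem C

Extend a function $v$ in the form domain of $A$ independently of $z$ in $D_h$, and by its constant value in $\Theta$. Then $\mathfrak a_h(v,v)=\mathfrak a(v)$, so $\nu_n\le\mu_n$ by the min–max principle. For the other inequality we may assume $\mu:=\mu_n>0$.

**A trace estimate.** If $\phi_\theta$ is the mean of $\phi$ over $\theta$, then
$$\|\langle\phi\rangle-\phi_\theta\|_{L^2(\Gamma)}\le C|L|^{1/2}\|\nabla\phi\|_{L^2(\Theta)}. \tag{2.1}$$
Indeed, the squared $H^{-1/2}(\mathbb R)$ norm of $\varepsilon^{-1}\mathbf 1_{(-\varepsilon,0)}$ is at most
$$C\int_{\mathbb R}\min\{1,(\varepsilon x)^{-2}\}(1+|x|)^{-1}dx\le C|\ln\varepsilon|.$$
Take $\varepsilon=hH(s)$ and apply the trace theorem to $\phi-\phi_\theta$ on a fixed square in the $(\tau,z)$-plane. Integration in $s$ and the Poincaré inequality in $\Theta$ give (2.1).

**A Rellich estimate.** If $w\in\operatorname{dom}A$ is orthogonal to $v_1,\dots,v_{n-1}$, then
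$$\|Qw\|^2_{L^2(\Gamma)}\le C\big(\mathfrak a(w)+\mathfrak a(w)^{1/2}\|(A-\mu)w\|\big). \tag{2.2}$$
To see this, let $\chi$ be a cutoff supported in a collar of $\Gamma$ and equal to 1 on $\Gamma$. Since $\partial_sw=0$ on $\Gamma$, integration by parts gives
$$2\operatorname{Re}\int_D(A-\mu)w\;\chi\,\partial_\tau\bar w=-\int_\Gamma\big(H|\partial_\tau w|^2+\mu|w|^2\big)+O\big(\mathfrak a(w)+\mu\|w\|^2\big).$$
The two boundary terms have the same sign, and $\mu\|w\|^2\le\mathfrak a(w)$. This proves (2.2).

**The dual estimate.** Choose $U\in\operatorname{span}(\psi_1,\dots,\psi_{n+k})$ whose trace $f$ has norm 1, is orthogonal to $v_1,\dots,v_{n-1}$, and is orthogonal on $\theta$ to the sloshing modes numbered $1,\dots,k$. Write $f=f_0+f_\perp$ with $f_0\in\mathcal H$ and $f_\perp\perp\mathcal H$. Then $f_\perp$ is supported in $\theta$ and has mean zero, so
$$|(f_\perp,U)|\le\sigma_{k+1}^{-1/2}\|f_\perp\|\,\|\nabla U\|_{L^2(\Theta)}.$$

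Write $f_0=\sum_{i\ge n}c_iv_i$ and put $w=\sum_{i\ge n}c_i\mu_i^{-1}v_i$. In $D_h$ define the vector field
$$J=(\nabla w,\ hf_0-z\Delta w).$$
It is divergence free. By (1.1) it is tangent to the bottom, and it is also tangent to the walls. The divergence theorem gives
$$h^{-1}\int_{D_h}J\cdot\nabla\bar U=\int_Df_0\bar U+\int_\Gamma Qw\,\langle\bar U\rangle .$$
Since $\int_\Gamma Qw=\int_\theta f_0$, we obtain
$$1=(f,U)=h^{-1}\int_{D_h}J\cdot\nabla\bar U+(f_\perp,U)+\int_\Gamma Qw\,(\bar U_\theta-\langle\bar U\rangle).$$
Now use (2.1), the Cauchy–Schwarz inequality and $\mathfrak a_h(U,U)\le\nu_{n+k}$:
$$\frac1{\nu_{n+k}}\le h^{-1}\|J\|^2+h\big(\sigma_{k+1}^{-1/2}\|f_\perp\|+C|L|^{1/2}\|Qw\|\big)^2 .$$

We have $H\Delta w=-f_0-\nabla H\cdot\nabla w$, $\mathfrak a(w)\le1/\mu$ and $h\mu\le\sigma$. Hence the first term is at most $\mathfrak a(w)+Ch/\mu$. Since $\sigma<\sigma_{k+1}$ and $h/\sigma\le 1/\mu$, the second is at most $\|f_\perp\|^2/\mu+Ch|L|\|Qw\|^2$. Put
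$$x_i=1-\mu/\mu_i\in[0,1],\qquad X=\|f_0\|^2/\mu-\mathfrak a(w)=\mu^{-1}\sum x_i|c_i|^2 .$$
Then
$$\frac1{\nu_{n+k}}\le\frac{1+Ch}{\mu}-X+Ch|L|\,\|Qw\|^2. \tag{2.3}$$

Let $\delta=h^{1/3}$, and split $w=w'+w''$ according to whether $x_i\le\delta$ or $x_i>\delta$. Then
$$\mathfrak a(w')\le1/\mu,\quad\|(A-\mu)w'\|^2\le\delta\mu X,\quad\mathfrak a(w'')\le X/\delta,\quad\|(A-\mu)w''\|^2\le\mu X.$$
Applying (2.2) to both parts gives
$$\|Qw\|^2\le C\big(\mu^{-1}+(\delta\mu+\delta^{-1}+(\mu/\delta)^{1/2})X\big)\le C(\mu^{-1}+h^{-2/3}X).$$
Since $h^{1/3}|L|\to0$, the term $-X$ in (2.3) absorbs the last contribution. Thus $\mu\le(1+Ch|L|)\nu_{n+k}$. ∎

## 3. Model problems

Write $\tau=r\cos\varphi$ and $z=r\sin\varphi$, with $-\pi/2\le\varphi\le0$. Put $b=H|_\Gamma$.

A *log-series* is a formal sum $\sum_{k\in\mathbb Z}r^kZ_k(s,\varphi,\ln r)$, where each $Z_k$ is a polynomial in its last argument with smooth coefficients. The exponents are bounded below for expansions at zero, and above for expansions at infinity. The sign $\sim$ denotes an asymptotic expansion that may be differentiated any number of times. By Borel's lemma, every log-series is the expansion of some smooth function. *Flat* means vanishing to infinite order.

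Near $\Gamma$, Taylor expansion of the coefficients gives
$$r^2\Delta=(r\partial_r)^2+\partial_\varphi^2+\sum_{l\ge1}r^lD_l, \tag{3.1}$$
where the $D_l$ are differential operators in $r\partial_r,\partial_\varphi,\partial_s$ with coefficients smooth in $(s,\varphi)$. Formal solutions can therefore be built term by term with the following lemma.

**Lemma 1.** *Let $k\in\mathbb Z$, and let $f,g$ be polynomials in $t$ of degree at most $d$ with smooth coefficients. The problem*
$$((\partial_t+k)^2+\partial_\varphi^2)Z=f,\qquad\partial_\varphi Z|_{\varphi=-\pi/2}=0,\qquad\partial_\varphi Z|_{\varphi=0}=g$$
*has a polynomial solution. Its degree is at most $d$ for odd $k$, at most $d+1$ for even $k\neq0$, and at most $d+2$ for $k=0$. In these three cases the homogeneous polynomial solutions are, respectively, zero, the multiples of $\cos k\varphi$, and the combinations of $1$ and $t$.*

*Proof.* Subtract a lifting of $g$. The Neumann operator $k^2+\partial_\varphi^2$ is invertible for odd $k$, and its kernel is spanned by $\cos k\varphi$ for even $k$. On the complement of the kernel, a finite Neumann series gives the unique solution, because $2k\partial_t+\partial_t^2$ lowers the degree. On the kernel, solve the scalar equation $(2k\partial_t+\partial_t^2)c=f_0$. ∎

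### The pool

**Lemma 2.** *Let $g\in C^\infty(\theta)$ have a log-series expansion at $\Gamma$. Suppose that a log-series $Z$ formally satisfies $\Delta Z=0$, the zero Neumann condition on $\Sigma$, and $\partial_zZ=g$ on $\theta$. Then there are a constant $c$ and a harmonic function $V\in C^\infty(\overline\Theta\setminus\Gamma)$, with zero Neumann data on $\Sigma$, such that*
$$\partial_zV=g+c\ \text{ on }\theta,\qquad V\sim Z+Z'.$$
*Here $Z'$ is a Taylor series in $(\tau,z)$ with coefficients smooth in $s$.*

*Proof.* Take $\tilde V\sim Z$ supported near $\Gamma$. Its discrepancies $f=-\Delta\tilde V$ in $\Theta$, $e=g-\partial_z\tilde V$ on $\theta$, and $e'=-\partial_{\mathbf n}\tilde V$ on $\Sigma$ are smooth and flat at $\Gamma$.

The Cauchy problem $\Delta w=f$, $w|_{z=0}=0$, $\partial_zw|_{z=0}=e$ has a formal solution $\sum z^ke_k(y)$, and every $e_k$ is flat at $\Gamma$. Add a Borel sum of this series to $\tilde V$. This preserves $\tilde V\sim Z$. Now $e=0$, $f$ is flat on all of $\overline\theta$, and $e'$ is still flat at $\Gamma$.

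Let $w_0(z)$ equal $z$ near $z=0$ and vanish outside the cylindrical part of $\Theta$. Since $\int_\Theta\Delta w_0=|\theta|$, we can choose $c$ so that the Neumann problem
$$\Delta w=f-c\Delta w_0,\qquad\partial_{\mathbf n}w|_\Sigma=e',\qquad\partial_zw|_\theta=0$$
is solvable. Even reflection in $z=0$ turns it into a Neumann problem with smooth data in a smooth domain. Hence $w\in C^\infty(\overline\Theta)$. Take $V=\tilde V+cw_0+w$. ∎

To construct $V[q]$, complete $\frac2\pi q\ln r$ to a formal solution with $g=0$, apply Lemma 2, and subtract the mean over $\theta$. The divergence theorem on $\{r>\varepsilon\}$ gives $c|\theta|=\int_\Gamma q$, so (1.3) holds.

The difference of two solutions of (1.3) is bounded and harmonic, with zero Neumann data off the curve $\Gamma$. A curve has zero capacity, so the difference is constant, and hence zero. Finally, Green's formula for $V[q]$ and $V[q']$ on $\{r>\varepsilon\}$ gives $\int_\Gamma(Tq)\bar q'=\int_\Gamma q\,\overline{Tq'}$ as $\varepsilon\to0$. The logarithmic terms cancel, and the integrals over $\theta$ vanish in the limit by the normalization.

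### The junction

Let $\Xi$ be the union of the quadrant $\{\xi_1>0,\ \xi_2<0\}$ and the half-strip $\mathbb P=\{\xi_1\le0,\ -1<\xi_2<0\}$. In the quadrant put $\rho=b(s)|\xi|$. In the strip, $\simeq$ denotes equality up to terms that, with all derivatives, are $O(e^{c\xi_1})$ as $\xi_1\to-\infty$, for every $c<\pi$.

Consider the problem
$$\int_\Xi\nabla W\cdot\nabla\bar\phi=\int_\Xi(F\cdot\nabla\bar\phi+f\bar\phi)+\int_{\xi_2=0}g\bar\phi \tag{3.2}$$
for all $\phi\in H^1(\Xi)$ of bounded support. Data are $L^2$ on bounded sets, and solutions are $H^1$ on bounded sets. Both are smooth for large $|\xi|$ and depend smoothly on $s$ in these classes. We need no further regularity at the re-entrant corner.

**Lemma 3.** *Suppose that $P$, a polynomial in $\xi_1$ with smooth coefficients, satisfies the equation and boundary conditions of (3.2) in the strip in the sense of $\simeq$. Suppose that in the quadrant the data have log-series expansions in $\rho$, and that a log-series $Z$ is a formal solution there. Then (3.2) has a solution with*
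$$W\simeq P+\beta(s),\qquad W\sim Z+\alpha_0(s)\ln\rho+\sum_{l\ge1}\alpha_l(s)\rho^{-2l}\cos2l\varphi .$$
*The same problem posed in $\mathbb P$ alone has a solution $Y\simeq P+\alpha(s)\xi_1$.*

*Proof.* Subtract cut-off versions of $P$ and of a Borel sum of $Z$. The remaining functional has densities that decay exponentially in the strip and faster than any power in the quadrant. A cut-off version of $\ln\rho$ has a compactly supported discrepancy and nonzero flux. By subtracting a multiple of it, we make the functional vanish on constants.

Hardy's inequality gives $\|(1+|\xi|)^{-2}\phi\|_{H^1(\Xi)}\le C\|\nabla\phi\|_{L^2(\Xi)}$ when $\phi$ has mean zero on a fixed square. The Riesz theorem therefore yields a solution of the reduced problem with finite Dirichlet integral. The solution operator is linear, continuous and independent of $s$, so it preserves smoothness in $s$.

Both ends of $\Xi$ are half-strips, the quadrant being one in the conformal coordinates $(\ln|\xi|,\varphi)$. Expansion in cosines and local elliptic regularity give the stated asymptotics up to a constant at each end. Finite energy excludes the growing modes. Subtract the constant belonging to the quadrant. In $\mathbb P$ alone, use $\xi_1$ in place of $\ln\rho$. ∎

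We need one solution explicitly. The Schwarz–Christoffel map
$$\xi_1+i\xi_2=\frac1\pi\Big(2\sqrt{1+w}+\ln\frac{\sqrt{1+w}-1}{\sqrt{1+w}+1}\Big)$$
has derivative $\sqrt{1+w}/(\pi w)$ and takes the lower half-plane onto $\Xi$. As $w\to0$ we have $\pi\xi_1=2+\ln(|w|/4)+O(|w|)$. As $w\to\infty$ we have $|\xi|=\frac2\pi|w|^{1/2}(1+o(1))$. Thus $\mathcal W=\frac1\pi\ln|w|-\frac2\pi\ln\frac\pi2$ solves the homogeneous problem, and
$$\mathcal W\simeq\xi_1+\tfrac2\pi\ln\tfrac4{\pi e}\ \text{ in the strip},\qquad\mathcal W=\tfrac2\pi\ln|\xi|+o(1)\ \text{ in the quadrant}.$$

Define
$$W[q]=q\big(\mathcal W+\tfrac2\pi(L+\ln b)\big)-Tq,\qquad\beta[q]=\tfrac2\pi q\big(L+\ln\tfrac{4b}{\pi e}\big)-Tq. \tag{3.3}$$
When $\ln r=\ln\rho+L$, the leading term of $W[q]$ in the quadrant equals the leading term of $V[q]$ at $\Gamma$. In the strip, $W[q]\simeq q\xi_1+\beta[q]$. The cross-sectional mean of $W[q]$ is affine in $\xi_1$, so
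$$\int_{-1}^0W[q](0,\xi_2)\,d\xi_2=\beta[q]. \tag{3.4}$$

## 4. A formal solution to all orders

Fix a cluster. All functions in this section are row vectors indexed by $I$. We seek $u$ and a matrix $M=\sum h^jM_j$ such that
$$\Delta u=0,\qquad\partial_zu=h\,uM\ \text{ on }z=0, \tag{4.1}$$
with zero Neumann data on the solid boundary and with quasi-periodicity. Put $p_0=(v_i)_{i\in I}$ and $a_0=p_0|_\theta$.

We treat $L$ as an indeterminate. All coefficients are polynomials in $L$, and $\deg$ denotes the degree in $L$. Lemmas 1–3 are applied coefficient by coefficient, so they do not increase $\deg$. Terms with a negative index are zero.

### The equations

**Shallow part.** Put $\zeta=z/(hH)$ and $u=\sum h^ju_j(y,\zeta)$. With $\tilde\nabla=\nabla_y-\zeta H^{-1}(\nabla H)\partial_\zeta$, the equations are
$$\partial_\zeta^2u_{j+2}=-H^2\,\tilde\nabla\cdot\tilde\nabla u_j,$$
$$\partial_\zeta u_{j+2}=H\sum_lu_{j-l}M_l\ \text{ at }\zeta=0,\qquad\partial_\zeta u_{j+2}=-H\nabla H\cdot\tilde\nabla u_j\ \text{ at }\zeta=-1 .$$
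Write $u_j=p_j(y)+\tilde u_j$, where $\tilde u_j$ has mean zero in $\zeta$. Then $\tilde u_0=\tilde u_1=0$. The equations determine $\tilde u_{j+2}$ subject to one compatibility condition. For $j=0$ this is the eigenvalue equation for $p_0$ in $D$. For $j\ge1$ it reads
$$-\operatorname{div}H\nabla p_j=p_jM_0+p_0M_j+f_j, \tag{4.2}$$
where $f_j$ is linear in $\tilde u_j$ and in the products $u_{j-l}M_l$, $0<l<j$.

**Pool.** Put $u=\sum h^jV_j$. Each $V_j$ must be harmonic, have zero Neumann data on $\Sigma$, and satisfy
$$\partial_zV_j=\sum_lV_{j-1-l}M_l\quad\text{on }\theta. \tag{4.3}$$

**Junction.** Let $E=b(s)$ for $\tau\ge0$ and $E=H(s,\tau)$ for $\tau\le0$. The bi-Lipschitz change of variables
$$\tau=hb\,\xi_1,\qquad z=hE\,\xi_2$$
maps the fluid near $\Gamma$ into the fixed domain $\Gamma\times\Xi$. If $dy=G\,ds\,d\tau$, then $dy\,dz=h^2GbE\,ds\,d\xi$, and $G=1$ on $\Gamma$. The physical derivatives $h\partial_z$, $h\partial_\tau$ and $h\partial_s$ become
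$$\frac1E\partial_{\xi_2},\qquad\frac1b\partial_{\xi_1}-h\frac{E_\tau}E\xi_2\partial_{\xi_2},\qquad h\Big(\partial_s-\frac{b'}b\xi_1\partial_{\xi_1}-\frac{E_s}E\xi_2\partial_{\xi_2}\Big).$$

Insert $u=\sum h^iW_i(s,\xi)$ in the weak form of (4.1), expand in $h$, and integrate by parts in $s$. The coefficients of order $h^m$ are polynomials in $\xi$ of degree at most $m$ on each of the two pieces of $\Xi$.

The leading form is $\int\nabla_\xi u\cdot\nabla_\xi\bar\phi$. Derivatives in $s$ and the surface term first occur at order $h^2$. Hence $W_i$ must solve a problem (3.2) whose data depend linearly on
$$\nabla_\xi W_{i-1},\qquad W_k\ \ (k\le i-2),\qquad W_kM_l\ \ (k+l\le i-2). \tag{4.4}$$
The data contain at most one $\xi$-derivative of each $W_k$, so they have the regularity required in Section 3.

**Walls.** The same construction with $s=y_1$, $\tau=|y_2|-\ell$ and $b=H|_{\tau=0}$ gives problems in $\mathbb P$ for a series $\sum h^iY_i$. We write $Q=H\partial_\tau$ on the walls as well. All operations there preserve quasi-periodicity in $s$.

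### The matching conditions

Taylor expansion of the shallow series at $\tau=0$ gives $\sum h^iP_i$, where
$$P_i=\sum_{j\le i}\frac{(b\xi_1)^{i-j}}{(i-j)!}\,\partial_\tau^{i-j}u_j(s,0,\xi_2)=p_i|_{\tau=0}+\xi_1Qp_{i-1}+P_i^\circ .$$
The remainder $P_i^\circ$ depends only on $p_k$ and $M_k$ with $k\le i-2$. In the strips we require
$$W_i\simeq P_i,\qquad Y_i\simeq P_i. \tag{4.5}$$

On the pool side we require a single array $Z_{ij}(s,\varphi,t,L)$, $i,j\ge0$, of polynomials in $(t,L)$ such that
$$V_j\sim\sum_ir^{i-j}Z_{ij}\big|_{t=\ln r},\qquad W_i\sim\sum_j\rho^{i-j}Z_{ij}\big|_{t=\ln\rho+L}. \tag{4.6}$$
Thus column $j$ describes $V_j$ and row $i$ describes $W_i$. Note that $r=h\rho$, so $h^jr^{i-j}=h^i\rho^{i-j}$.

By (3.1), the double series $\sum h^jr^{i-j}Z_{ij}$ solves (4.1) formally when each $Z_{ij}$ solves the problem of Lemma 1 with
$$k=i-j,\qquad f=\sum_{i'<i}D_{ii'j}Z_{i'j},\qquad g=\sum_lZ_{i-2-l,\,j-1-l}M_l\big|_{\varphi=0}. \tag{4.7}$$
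Here the $D_{ii'j}$ are differential operators whose coefficients do not depend on $t$ or $L$.

Rewriting a formal solution in the variables $\xi$ gives a formal solution. Consequently, if the shallow equations hold up to $u_i$, then $P_0,\dots,P_i$ solve the inner equations in the strip. Likewise, if rows $0,\dots,i$ satisfy (4.7), they formally solve the inner equations up to order $i$ in the quadrant.

### The construction

Let $\operatorname{Deg}$ denote total degree in $(t,L)$. It is unchanged by the substitution $t\mapsto t+L$.

**Proposition 4.** *All these equations and matching conditions can be satisfied with $V_0=W_0=a_0$ and*
$$\deg M_j,\ \deg p_j,\ \deg V_j,\ \deg W_j,\ \deg Y_j\le j,$$
$$\operatorname{Deg}Z_{ii}\le i,\qquad\operatorname{Deg}Z_{ij}\le i-1\quad(i\ne j). \tag{4.8}$$
*All bounds on the coefficients and on the remainders in their expansions are uniform on $\mathcal E$.*

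*Proof.* We begin with an observation about degrees.

$(*)$ Suppose the terms occurring in the data (4.7) obey the stated bounds. Then $Z_{ij}$ can be chosen to obey (4.8). If $i\neq j$, every solution of degree at most $i-1$ in $L$, at fixed $r$ or at fixed $\rho$, obeys (4.8).

Indeed, the data have total degree at most $i-2$, except when $i=j+1$. In that case they have total degree at most $i-1$, and $k=1$ is odd. Lemma 1 gives the first claim. The second follows because, for $k\ne0$, the homogeneous solutions do not depend on $t$.

**Induction hypothesis $S_j$, $j\ge1$.** We have constructed $p_k,M_k$ for $k<j$, and hence $\tilde u_k$ for $k\le j+1$. We have also constructed $V_k,W_k,Y_k$ for $k\le j$, and the rows and columns $0,\dots,j$ of the array. They meet all the requirements, except that (4.5) at order $j$ is replaced by
$$W_j\simeq\beta_j(s)+\xi_1Qp_{j-1}+P_j^\circ,\qquad Y_j\simeq\xi_1Qp_{j-1}+P_j^\circ,\qquad\deg\beta_j\le j.$$
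Under this hypothesis, $f_j$ and $P^\circ_{j+1}$ are known and have degree at most $j$.

For $S_1$, take $V_0=W_0=a_0$, $Y_0=p_0|_{\tau=0}$, and
$$V_1=V[Qp_0],\qquad W_1=W[Qp_0],\qquad\beta_1=\beta[Qp_0],\qquad Y_1=0.$$
Condition (4.3) holds by (1.1). The matching follows from (3.3), and the degree bounds follow from $(*)$.

Now assume $S_j$.

*Step 1: the next inner terms.* The entries $Z_{j+1,k}$ with $k\le j$ are known. For $k\ge j+1$, the data (4.7) involve only known rows and $M_0,\dots,M_{j-1}$. Solve for these entries by Lemma 1 in the variables $(\ln\rho,L)$. The row then obeys (4.8). It has degree at most $j$ in $L$ at fixed $\rho$; for the diagonal entry this holds because its data have total degree at most $j-1$.

Apply Lemma 3 to the problem for $W_{j+1}$, with this row and with $P^\circ_{j+1}$. We obtain a solution
$$W^\circ\simeq P^\circ_{j+1}+\beta^\circ$$
of degree at most $j$. Only the entries with $k\ge j+1$ change, by homogeneous solutions, and (4.8) persists. On the walls we obtain in the same way
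$$Y_{j+1}\simeq P^\circ_{j+1}+g_j\xi_1,\qquad\deg Y_{j+1},\ \deg g_j\le j.$$

Write the new diagonal entry $Z^\circ$ as a polynomial in $(t,L)$. Its coefficient of $L^{j+1}$ is independent of $t$ and solves the homogeneous problem. It is therefore a function $e(s)$. Subtract $e(s)L^{j+1}$ from $Z^\circ$, $W^\circ$ and $\beta^\circ$. Now $Z^\circ$ has degree at most $j$ in $L$ at fixed $r$, while $W^\circ$ and $\beta^\circ$ have degree at most $j+1$.

*Step 2: the next pool term.* Put $g=\sum_{l<j}V_{j-l}M_l|_\theta$, which has degree at most $j$. The known entries $Z_{i,j+1}$, $i\le j$, together with $Z^\circ$, begin a formal solution of the pool problem with datum $g$. Indeed, the omitted constant $a_0M_j$ affects only positive powers of $r$.

Complete this series by Lemma 1 and apply Lemma 2. We obtain $V^\circ$ and $c_j$, both of degree at most $j$, with $\partial_zV^\circ=g+c_j$. The negative powers of $r$ are unchanged. The entry $Z^\circ$ changes by a function of $s$, which we also add to $W^\circ$ and $\beta^\circ$.

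*Step 3: the limit problem.* We find $p_j$, $M_j$ and a constant row $a_j$ satisfying (4.2) and
$$p_j|_\Gamma=\beta_j+a_j,\qquad Qp_j=g_j\ \text{ on the walls},\qquad c_j+|\theta|^{-1}\!\int_\Gamma Qp_j=a_jM_0+a_0M_j. \tag{4.9}$$
Subtract from $p_j$ a smooth quasi-periodic lifting of the data $\beta_j,g_j$, and extend the difference by $a_j$ to $\theta$. By (1.1), the resulting row $w$ must satisfy
$$Aw-wM_0=p_0M_j+F.$$
Here $F$ is a known row of elements of $\mathcal H$, smooth on $\overline D$, with $\deg F\le j$.

Set $(M_j)_{ik}=-(F_k,v_i)$. The right side is then orthogonal to all $v_i$, $i\in I$. On that orthogonal complement, each $A-\mu_k$ with $k\in I$ has an inverse bounded uniformly on $\mathcal E$. This gives $p_j$, $a_j$ and $M_j$ of degree at most $j$, and $p_j$ is smooth by elliptic regularity.

*Step 4: closing the induction.* Add $a_j$ to $V_j$, $W_j$ and $Z_{jj}$, and add $p_j|_{\tau=0}$ to $Y_j$. Then (4.5) holds at order $j$. By (4.4) and (4.7), and because constants are harmonic, this affects neither the equations in $S_j$ nor those solved in Step 1.

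With $q=Qp_j$ on $\Gamma$, put
$$V_{j+1}=V^\circ+V[q],\qquad W_{j+1}=W^\circ+W[q],\qquad\beta_{j+1}=\beta^\circ+\beta[q].$$
The last condition in (4.9) is exactly (4.3) for $V_{j+1}$. The strip conditions in $S_{j+1}$ follow from (3.3) and (4.9).

The terms $V[q]$ and $W[q]$ leave rows and columns $0,\dots,j$ unchanged. They add the same term $\frac2\pi qt-Tq$ to $Z^\circ$, so (4.6) holds. The diagonal entry has total degree at most $j+1$. The other new entries have degree at most $j$ in $L$, at fixed $\rho$ in the row and at fixed $r$ in the column. Applying $(*)$ in order of increasing $i$ gives (4.8). This proves $S_{j+1}$. Terms of order $j$ are not changed again.

Finally, $p_0$ is bounded in every $C^m(\overline D)$, uniformly on $\mathcal E$. Each step preserves uniform bounds, since for a bounded family the cutoffs in Borel's lemma can be chosen independently of the parameter. ∎

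## 5. Proofs of Theorems A and B

### Quasimodes

Fix a large $N$ and put $M^{(N)}=\sum_{j\le N}h^jM_j$. Let $U^{\rm out}$ denote the shallow and pool series truncated at order $N$. Let $U^{\rm in}$ denote the truncated junction and wall series.

Put $d=r$ in the pool, and $d=|\tau|$ in the shallow part near $\Gamma$ and near the walls. Let $\chi_h=\chi(d/\sqrt h)$ be a cutoff equal to 1 for $d\le\sqrt h$ and to 0 for $d\ge2\sqrt h$. It equals 1 near the interface between $\Theta$ and $D_h$. Hence
$$U=\chi_hU^{\rm in}+(1-\chi_h)U^{\rm out}$$
is a row of functions in $H^1_\eta(\varpi^h)$. With $\|\phi\|_h^2=\mathfrak a_h(\phi,\phi)+(\phi,\phi)$, we claim that
$$R(U,\phi):=\mathfrak a_h(U,\phi)-(UM^{(N)},\phi)=O(h^{N/2-c_0})\|\phi\|_h, \tag{5.1}$$
where $c_0$ does not depend on $N$.

With $e=U^{\rm in}-U^{\rm out}$, we have
$$R(U,\phi)=R(U^{\rm in},\chi_h\phi)+R(U^{\rm out},(1-\chi_h)\phi)+h^{-1}\!\int\nabla\chi_h\cdot(e\nabla\bar\phi-\bar\phi\nabla e).$$
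The norm $\|\phi\|_h$ controls the $L^2$ norms of $\phi$ in the fluid, on the surface and on the bottom. We estimate the three terms up to logarithms and a fixed power of $h$.

- In the first term, all orders up to $h^N$ cancel. The functions $W_i,Y_i$ grow at most like $|\xi|^i$, and the coefficients and Taylor remainders of order $h^m$ grow at most like $|\xi|^m$. Since $h(1+|\xi|)\le C\sqrt h$ on the support of $\chi_h$, what remains is $O(h^{N/2})$.
- In the second term, integrate by parts. The discrepancy is $O(h^N)$ in the shallow part. In the pool it is $O(h^{N/2})$, because $h^jV_j=O((h/r)^j)$ and $r\ge\sqrt h$.
- The third term is supported where $d\asymp\sqrt h$. In the pool, by (4.6), both truncations differ from $\sum_{i,j\le N}h^jr^{i-j}Z_{ij}$ by $O(r^{N+1}+(h/r)^{N+1})$. In the shallow part, (4.5) and Taylor's formula give $e=O(d^{N+1})$. These estimates may be differentiated.

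This proves (5.1).

We also need the first two terms of $U$:
$$U=p_0+hp_1+o(h)\ \text{ in }L^1(D),\qquad U=a_0+hV_1+o(h)\ \text{ in }L^1(\theta). \tag{5.2}$$
The first relation holds for the surface trace, the bottom trace and the vertical mean. Indeed, $W_0=P_0$, and $h^i(W_i-P_i)$ contributes $O(h^{i+1}|L|^i)$ in $L^1$. The same is true on the walls.

For the second relation, note that $Z_{0j}=Z_{j0}=0$ for $j\ge1$. Up to logarithms, it follows that $h^jV_j=O(h^{3/2})$ for $j\ge2$ and $r\ge\sqrt h$. Similarly, $h^iW_i=O(h)$ for $i\ge1$ on the set $r\le2\sqrt h$, which has area $O(\sqrt h)$. The same estimates show that $U\to p_0$ in $L^2(\omega)$.

### Proof of Theorem A

We use a standard consequence of Gershgorin's theorem. If a matrix of fixed size is similar to a Hermitian matrix plus $O(\varepsilon)$, then its eigenvalues, ordered by real part, are within $O(\varepsilon)$ of those of the Hermitian matrix.

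Let $U_k$, $k\in I$, be the components of $U$. By (5.1),
$$\mathfrak a_h(U_k,\phi)-\mu_k(U_k,\phi)=o(1)\|\phi\|_h .$$
By Theorem C, $|\nu_l-\mu_k|\ge c>0$ for all $l\notin I$ and small $h$. Test with finite sums
$$\phi=\sum_{l\notin I}\frac{(U_k,\psi_l)}{\nu_l-\mu_k}\,\psi_l .$$
The left side becomes $\sum|(U_k,\psi_l)|^2$, and $\|\phi\|_h^2$ is bounded by a constant times the same sum. Hence $\sum_{l\notin I}|(U_k,\psi_l)|^2=o(1)$.

Since $U\to p_0$, the square matrix $S_{lk}=(U_k,\psi_l)$, $l,k\in I$, satisfies $S^*S=1+o(1)$. Testing (5.1) with $\psi_l$, $l\in I$, now gives
$$SM^{(N)}S^{-1}=\operatorname{diag}(\nu_l)_{l\in I}+O(h^{N/2-c_0}).$$
Given $N_0$, choose $N>N_0$ with $N/2-c_0\ge N_0+1$. The degree bounds give $M^{(N)}-M^{(N_0)}=O(|hL|^{N_0+1})$. Multiplying by $h$ proves Theorem A at order $N_0$. ∎

### Proof of Theorem B

Test (5.1) with $v_i$, extended as in Section 2. Green's formula in $D_h$ gives
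$$\mathfrak a_h(U,v_i)=\int_\Gamma\langle U\rangle\,\bar q_i-\int_D\big(H\langle U\rangle\Delta\bar v_i+U|_{\zeta=-1}\nabla H\cdot\nabla\bar v_i\big).$$
By construction, $V_1=a_1+V[Qp_0]$ and $W_1=a_1+W[Qp_0]$. By (5.2), the mean of $U$ over $\theta$ is $a_0+ha_1+o(h)$. By (3.4),
$$\langle U\rangle|_\Gamma=a_0+ha_1+h\beta[Qp_0]+o(h).$$
Using (5.2) and (1.1), we obtain
$$\mathfrak a_h(U_k,v_i)=\mu_i(U_k,v_i)+h\int_\Gamma\beta[q_k]\,\bar q_i+o(h).$$
By (3.3), the last integral equals $-B_{ik}$.

Put $K_{ik}=(U_k,v_i)$. For large $N$ we have shown that
$$KM^{(N)}=M_0K-hB+o(h).$$
By (5.2), $K=1+hK_1(L)+o(h)$, where $K_1$ has degree at most 1 and uniformly bounded coefficients. A polynomial in $\ln h$ that tends to zero vanishes identically. Therefore
$$M_1+K_1M_0-M_0K_1=-B,$$
and so
$$(1+hK_1)(M_0+hM_1)(1+hK_1)^{-1}=M_0-hB+O(h^2L^2).$$
Theorem A with $N=1$ now gives the first assertion.

For the last assertion, fix $\eta$ and let $I$ be the set of all indices of an eigenvalue $\mu>0$. The quotients $(h\mu-\Lambda_i^h)/(h^2|L|)$ converge to the eigenvalues of the Gram matrix $\frac2\pi\int_\Gamma q_k\bar q_i$.

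This matrix is positive definite. Suppose that $Av=\mu v$ and $Qv=0$. By (1.1), $v=0$ on $\theta$. Thus $v$ is a weak solution of $-\operatorname{div}H\nabla v=\mu v$ in all of $\omega$, and it vanishes on an open set. Unique continuation gives $v=0$. ∎

## 6. Proof of Corollary D

Take a disc $O\Subset\omega$ and join it to $\partial\omega$ by a segment. The complement in $\omega$ of the closed disc and the segment is simply connected. Exhaust it by increasing, relatively compact, smooth, simply connected domains $\theta_m$.

Consider the form $\int_\omega H|\nabla v|^2$ relative to the norm of $L^2(\omega)$. Denote its eigenvalues by

- $\lambda_n$ on $H^1_0(O)$;
- $\kappa_n^m$ on the functions in $H^1(\omega)$ that are constant on $\theta_m$;
- $\kappa_n$ on $H_0^1(O)\oplus\mathbb C1$.

For $\theta=\theta_m$, the min–max principle gives
$$\kappa_n^m\le\mu_n(\eta)\le\lambda_n\qquad\text{for all }\eta.$$
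The spaces defining $\kappa_n^m$ decrease to $H_0^1(O)\oplus\mathbb C1$. Compactness of $H^1(\omega)\subset L^2(\omega)$ and lower semicontinuity of the form give $\kappa_n^m\to\kappa_n$.

We claim that $\kappa_{n+1}>\lambda_n$ for infinitely many $n$. Since $1\notin H^1_0(O)$, infinitely many Dirichlet eigenspaces contain a real function $e$ with $\int e>0$. Take one of them, with eigenvalue $\lambda=\lambda_n<\lambda_{n+1}$, and put $\mathfrak f(v)=\int H|\nabla v|^2-\lambda\|v\|^2$. For $w\in H_0^1(O)$ orthogonal to the first $n$ Dirichlet eigenfunctions,
$$\mathfrak f(w)\ge(\lambda_{n+1}-\lambda)\|w\|^2,\qquad\mathfrak f(w,1-te)=-\lambda\!\int w,\qquad\mathfrak f(1-te)=2t\lambda\!\int e-\lambda|\omega|.$$
For large $t$, the form $\mathfrak f$ is therefore positive definite on the span of these $w$ and $1-te$. This span has codimension $n$, which proves the claim.

Choose $N$ such indices, and then choose $m$ so that $\kappa^m_{n+1}>\lambda_n$ for each of them. By Theorem C,
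$$\max_\eta\Lambda_n^h\le h\lambda_n,\qquad\min_\eta\Lambda^h_{n+1}\ge h\kappa_{n+1}^m\,(1-Ch|\ln h|).$$
For small $h$ this gives $N$ gaps of length at least $ch$. Their lengths are $O(h)$ because $\Lambda_{n+1}^h\le h\lambda_{n+1}$. ∎
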